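\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{nosep,topsep=0.3em,label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Connectivity Augmentation Below $1.393$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Connectivity Augmentation Problem (CAP), the edge-connectivity of a
graph is to be raised by one using as few edges as possible from a given
list. Cecchetto, Traub, and Zenklusen (STOC 2021) proved that CAP has a
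$1.393$-approximation algorithm. Their proof balances two rounding
procedures, one of them based on Chv\'atal-Gomory cuts, and ends with two
computer calculations.

We give a short proof that uses one rounding procedure and can be checked by
hand. The main observation is that, in a partial solution, every minimal
uncovered cut is either a single terminal or contains both ends of a link
that has already been paid for. The resulting algorithm is deterministic, and
its approximation factor is $1+e^{-17/18}+\eps$, which is below $1.39$ for
small $\eps$.
\end{abstract}

\section{Introduction}

The Connectivity Augmentation Problem (CAP) asks for the fewest new edges
that let a network survive one more edge failure. An instance consists of a
graph $G$ of edge-connectivity $\kappa$ and a set $L$ of candidate edges,
called \emph{links}. The goal is to find a smallest set of links whose
addition makes $G$ $(\kappa+1)$-edge-connected. For $\kappa=0$ this is a
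spanning tree problem, so we assume $\kappa\ge1$. The case $\kappa=1$ is the
Tree Augmentation Problem (TAP).

The factor $2$ is classical~\cite{KT93}. For TAP, a line of work based on
decomposing the instance and rounding a linear program~\cite{Adj19,FGKS18}
led to the factor $1.458$ of Grandoni, Kalaitzis, and
Zenklusen~\cite{GKZ18}. For CAP, the first improvement on $2$ was the factor
$1.91$ of Byrka, Grandoni, and Jabal Ameli~\cite{BGJ20}. Cecchetto, Traub,
and Zenklusen~\cite{CTZ21} then carried the decomposition approach over to
CAP and reached $1.393$. We know of no better factor for CAP, and of no other
proof of this one.

The proof in~\cite{CTZ21} has three parts. The first reduces CAP to instances
made of many small pieces. The second rounds such instances using
Chv\'atal-Gomory cuts and the dual of a directed relaxation. The third
samples a solution for each piece and deletes redundant links. It is analyzed
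by arranging links in ordered stacks with four link types. Both this analysis
and the trade-off between the two rounding procedures rely on a computer.

\subsection{Our results}

We prove the main theorem of~\cite{CTZ21}, with a slightly better constant.

\begin{theorem}\label{thm:main}
For every $\eps>0$, CAP has a deterministic polynomial-time
$(1+e^{-17/18}+\eps)$-approximation algorithm. In particular, since
$e^{-17/18}<0.389$, it has a $1.393$-approximation algorithm.
\end{theorem}

Our contribution is the simplicity of the proof. The second of the three
parts disappears, because the sampling procedure alone turns out to be good
enough. Its analysis needs no stacks, link types, shadows, or numerical
optimization. The reduction becomes shorter, and plain enumeration replaces
the fixed-parameter algorithm used in~\cite{CTZ21}. We take for granted only
the cactus representation of minimum cuts and polynomial-time algorithms for
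matching and linear programming, including the Ellipsoid Method.

\subsection{Further related results}

If all links join leaves, the factor $1.29$ is known~\cite{CTZ24}. A recent
preprint of Kortsarz~\cite{Kor26} states the factor $4/3$ for TAP; it does
not cover CAP. With arbitrary link costs, CAP has a
$(1.5+\eps)$-approximation~\cite{TZ23} and TAP has a randomized
$1.49$-approximation~\cite{CDKS26}. We consider unit costs only.

\subsection{Organization of paper}

Section~\ref{sec:overview} derives Theorem~\ref{thm:main} from a reduction
theorem and a rounding theorem, and explains where the ideas come from. The
two theorems are proved in Sections~\ref{sec:reduction}
and~\ref{sec:rounding}, which are independent of each other.

\section{Overview of our approach}\label{sec:overview}

For a vertex set $C$, let $\delta(C)$ be the set of links with exactly one
end in $C$. These links \emph{cover} $C$. Parallel links are allowed. Two
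sets $A,B$ \emph{cross} if $A\cap B$, $A\setminus B$, and $B\setminus A$ are
nonempty. It is convenient to work with the following covering problem, in
which passing to a sub-instance just means forgetting some cuts.

\begin{definition}[interval family]
Let $V$ be a finite linearly ordered set. A family $\C$ of nonempty intervals
of $V$, called \emph{cuts}, is an \emph{interval family} if
$A\cap B,\,A\cup B,\,A\setminus B\in\C$ whenever $A,B\in\C$ cross. An
\emph{instance} $(\C,L)$ consists of an interval family and a set of links on
$V$ that covers every cut. A \emph{solution} is a subset of $L$ that covers
every cut, and $\OPT$ is the minimum size of a solution.
\end{definition}

CAP is a special case. By the theorem of Dinitz, Karzanov, and
Lomonosov~\cite{DKL76} (see~\cite{Fle99} for an algorithm), one can compute
in polynomial time a cactus, i.e., a connected multigraph in which each edge
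lies on exactly one cycle, and a map from the vertices of $G$ to the vertex
set $V$ of the cactus, such that the minimum cuts of $G$ are exactly the
preimages of the $2$-cuts of the cactus. Move the links along this map, fix
$r\in V$, and let $\C$ consist of the sets $C\subseteq V\setminus\{r\}$ that
are left by exactly two cactus edges. An Euler tour of the cactus starting at
$r$ enters each such set only once. So the members of $\C$ are intervals when
$V$ is ordered by first visit. The closure property follows from
submodularity and symmetry of the cut function.

We will use two immediate properties of interval families.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:1} If two cuts intersect, their intersection and union are
cuts. Hence the maximal cuts are pairwise disjoint, and a minimal cut is
contained in every cut that it meets.
\item\label{f:2} The cuts not covered by a given link set form an interval
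family, because a link covering $A\cap B$, $A\cup B$, or $A\setminus B$ also
covers $A$ or $B$.
\end{enumerate}

\begin{definition}[$k$-bounded instance]
An instance is \emph{$k$-bounded} if, for each maximal cut $C$, the cuts
contained in $C$ can be covered with at most $k$ links.
\end{definition}

This is a variant of the $k$-wide instances of~\cite{GKZ18,CTZ21}, where the
size of a piece is measured by its number of leaves.

\begin{theorem}\label{thm:reduction}
Let $\rho\in[1,2]$ be rational, let $1/\eps\ge2$ be an integer, and let
$k=12/\eps^2$. If $(k+1)$-bounded instances have a $\rho$-approximation
algorithm, then all instances have a $(\rho+13\eps)$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:rounding}
For every constant $k$, there is a deterministic
$(1+e^{-17/18})$-approximation algorithm for $k$-bounded instances.
\end{theorem}

Theorem~\ref{thm:main} follows by taking $\rho$ slightly above
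$1+e^{-17/18}$ and $\eps$ small.

The proof of Theorem~\ref{thm:reduction} keeps the plan of~\cite{CTZ21},
which builds on~\cite{Adj19}: given a fractional point, cover the heavy cuts,
split at minimal big cuts, and either round the point or separate it. The
blocks in Lemma~\ref{lem:heavy} are a direct version of the stripes used
in~\cite{CTZ21} for a rectangle hitting problem. The repair step in
Lemma~\ref{lem:split} is a version of their bound on the cost of merging two
solutions.

For Theorem~\ref{thm:rounding}, we sample a solution for each maximal cut
independently and save links by a matching, as in~\cite{GKZ18}. A link
between two maximal cuts is paid only half by each side, so it matters how
often a link sampled by one side can also serve the other. In~\cite{CTZ21}
this depends on how high the ends of the links sit in the cactus, which is
what the stacks record. We avoid this issue by viewing each such link as
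serving a minimal uncovered cut, which we call a \emph{region}. Any link
entering the region serves it equally well. Moreover, a region that is not a
single terminal contains a fully paid link, and this pays for the loss of
ignoring heights altogether. (A related effect is familiar from the
\emph{stems} in combinatorial algorithms for TAP~\cite{KN16}.)

It remains to find a large matching in a random digraph of out-degree at most
one, where the only obstacle is odd cycles. This digraph is an unordered
version of the domination graph of~\cite{CTZ21}. We also take from there the
idea of charging a short odd cycle to its odd segments between two visits to
the same piece. What is new is a count (Lemma~\ref{lem:fixed}) that reduces
the analysis of these cycles to one elementary inequality.

\section{Reducing to $k$-bounded instances}\label{sec:reduction}

Fix $\rho$, $\eps$, and $k$ as in Theorem~\ref{thm:reduction}. Given
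$x\in\mathbb{R}_{\ge0}^L$, call a cut $C$ \emph{light} if
$x(\delta(C))\le2/\eps$, and \emph{heavy} otherwise. For a family
$\mathcal{D}$ of cuts, let $L(\mathcal{D})$ be the set of links that cover at
least one of its members.

\subsection{Covering heavy cuts}

\begin{lemma}\label{lem:heavy}
One can efficiently find a set $H$ of at most $8\eps\,x(L)+2$ links that
covers all heavy cuts.
\end{lemma}

\begin{proof}
Give each vertex $v$ the weight $x(\delta(\{v\}))$, so that the total weight
is $2x(L)$. Scan $V$ from left to right and divide it into blocks, starting a
new block whenever the next vertex would bring the weight of the current one
above $1/\eps$. Each block is a single vertex or has weight at most $1/\eps$.
Two consecutive blocks together weigh more than $1/\eps$, so there are at
most $4\eps\,x(L)+1$ blocks. For each block, consider the links with an end
in it, and put into $H$ one that reaches farthest to the left and one that
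reaches farthest to the right.

Let $C$ be a cut that $H$ does not cover. A block contained in $C$ is not
incident with any link of $\delta(C)$, since otherwise one of its two chosen
links would cover $C$. At most two blocks meet $C$ without being contained in
it, and they are not single vertices. Hence $x(\delta(C))\le2/\eps$.
\end{proof}

\subsection{Splitting at a minimal big cut}

For $C\in\C$, let
\[
\C_C=\{W\in\C: W\subsetneq C\}\qquad\text{and}\qquad
\C^C=\{W\in\C: W\supseteq C\text{ or }W\cap C=\emptyset\}.
\]
The second family is an interval family, and the cuts in neither family are
those that cross $C$. Call $C$ \emph{big} if $\C_C$ cannot be covered with at
most $k$ links. This can be tested by enumeration. If $C$ is not big, then
$k+1$ links suffice for all cuts contained in $C$.

\begin{lemma}\label{lem:split}
Let $C$ be a minimal big cut. One can efficiently compute an integer
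$\gamma>k$ such that
\begin{enumerate}
\item\label{s:lower} every solution $S$ satisfies
$|S\cap L(\C_C)|+2|S\cap\delta(C)|\ge\gamma/\rho$, and
\item\label{s:extend} every link set covering $\C^C$ can efficiently be
extended to a solution by adding at most $\gamma$ links.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case 1:} $C$ is not the union of two members of $\C_C$.
Then $\C_C$ is an interval family, and it is $(k+1)$-bounded by the
minimality of $C$. Let $F$ be a $\rho$-approximate cover of $\C_C$, and set
$\gamma=|F|$. Then $\gamma>k$ and \ref{s:lower} holds. No cut $W$ crosses
$C$, as otherwise $C=(C\cap W)\cup(C\setminus W)$ would be such a union. So
adding $F$ achieves~\ref{s:extend}.

\smallskip\noindent
\textbf{Case 2:} $C=A\cup B$ with $A,B\in\C_C$.
Take $A$ and $B$ maximal in $\C_C$. Every $W\in\C_C$ is contained in $A$ or
in $B$. Indeed, otherwise $W$ meets both, so $W\cup A=W\cup B=C$ by~\ref{f:1}
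and maximality. Then $W$ contains the first and the last vertex of $C$,
contradicting $W\ne C$.

As $A$ and $B$ are not big, $2k+2$ links suffice to cover $\C_C$. Let
$\gamma$ be the minimum of $|F|+2|F\cap\delta(C)|$ over all covers $F$ of
$\C_C$. Then $k<\gamma\le6k+6$, so a minimizer $F$ can be found by
enumeration. Property~\ref{s:lower} is clear.

For~\ref{s:extend}, let $F'$ cover $\C^C$. Every cut not covered by
$F\cup F'$ crosses $C$, so it sticks out of $C$ either to the left or to the
right. We show that there are at most $|F\cap\delta(C)|$ such cuts on each
side. Adding $F$ and one link for each of them then proves~\ref{s:extend}.

By symmetry, consider the uncovered cuts $W_1,\dots,W_m$ that stick out to
the left. Each meets $C$ in a proper prefix, and these prefixes are distinct.
To see this, suppose that $W_i\subsetneq W_j$ have the same prefix. The cut
$W_j\setminus C$ crosses $W_i$, so $W_j\setminus W_i$ is a cut, and it is
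disjoint from $C$. A link of $F'$ covers it, and hence covers $W_i$ or $W_j$,
a contradiction.

Number the cuts by increasing prefix, and let $W_0=\emptyset$. The sets
$S_j=(W_j\cap C)\setminus W_{j-1}$ for $j=1,\dots,m$ are pairwise disjoint.
They belong to $\C_C$, because $W_j\cap C$ is a cut that crosses $W_{j-1}$
when $j\ge2$. So some link of $F$ covers $S_j$. If both its ends were in $C$,
it would cover $W_{j-1}$ or $W_j$. Thus it lies in $\delta(C)$, and its end
in $C$ belongs to $S_j$. These $m$ links are distinct, so
$m\le|F\cap\delta(C)|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

\begin{lemma}\label{lem:roundorcut}
Let $x\in\mathbb{R}_{\ge0}^L$ be such that all cuts in $\C$ are light. One
can efficiently find either a solution with at most
$\frac{\rho}{1-\eps}\,x(L(\C))$ links, or an inequality with coefficients in
$\{0,1,2,3\}$ that is violated by $x$ and satisfied by the incidence vector
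of every solution.
\end{lemma}

\begin{proof}
We use induction on $|\C|$. If no cut is big, the instance is $(k+1)$-bounded
and we compute a $\rho$-approximate solution $F$. Every solution contains at
least $|F|/\rho$ links of $L(\C)$. We return this inequality if $x$ violates
it, and $F$ otherwise.

Now let $C$ be a minimal big cut and apply Lemma~\ref{lem:split}. If $x$
violates the inequality in~\ref{s:lower}, we return it. Suppose that it does
not. A link in both $L(\C_C)$ and $L(\C^C)$ has exactly one end in $C$.
Therefore
\[
x(L(\C))-x(L(\C^C))\ \ge\ x(L(\C_C))-x(\delta(C))
\ \ge\ \frac{\gamma}{\rho}-3x(\delta(C))\ \ge\ (1-\eps)\frac{\gamma}{\rho},
\]
where the last step uses $3x(\delta(C))\le6/\eps=\eps k/2\le\eps\gamma/\rho$.
Apply the induction hypothesis to $\C^C$. An inequality obtained there is
valid for $\C$ as well. A cover obtained there extends by~\ref{s:extend} to a
solution of size at most
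$\frac{\rho}{1-\eps}x(L(\C^C))+\gamma\le\frac{\rho}{1-\eps}x(L(\C))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
If $\OPT\le2/\eps$, we solve the instance by enumeration. Otherwise, for each
$g=1,\dots,|L|$, let $P_g$ be the convex hull of the incidence vectors of the
solutions with at most $g$ links. Given a separation oracle for a
$0/1$-polytope, the Ellipsoid Method finds a point in it or declares it empty
in polynomial time~\cite[Theorem~6.4.1]{GLS93}. We run it on $P_g$ as
follows.

A query $x$ with $x\notin[0,1]^L$ or $x(L)>g$ is separated trivially. For any
other query, we compute $H$ by Lemma~\ref{lem:heavy}. By~\ref{f:2}, we can
apply Lemma~\ref{lem:roundorcut} to the cuts that $H$ does not cover. If this
gives an inequality, it separates $x$ from $P_g$. If it gives a cover, we add
$H$ and stop with a solution of size at most
\[
\frac{\rho}{1-\eps}\,g+8\eps g+2\ \le\ (\rho+12\eps)g+2 .
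\]
For $g=\OPT$ the polytope is nonempty. So either we stop in this way, or the
method returns a point of $P_g$, for which the same procedure must produce a
solution. As $2<\eps\,\OPT$, the best solution found over all $g$ has at most
$(\rho+13\eps)\OPT$ links.
\end{proof}

\section{Rounding $k$-bounded instances}\label{sec:rounding}

Let $(\C,L)$ be $k$-bounded, with maximal cuts $V_1,\dots,V_q$. A
\emph{cross-link} is a link that joins two different sets $V_i$.
By~\ref{f:1}, we may contract each minimal cut to a single vertex, called a
\emph{terminal}, and discard the resulting loops. Then every cut contains a
terminal. Each $V_i$ contains at most $2k$ terminals, since every solution
has a link at each terminal.

\subsection{Regions and an LP relaxation}

\begin{definition}[regions and configurations]
The \emph{regions} of a link set $F$ in $V_i$ are the minimal cuts among
those contained in $V_i$ and not covered by $F$. A \emph{configuration} for
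$V_i$ is a pair $(F,X)$, where $F\subseteq L$ has at most $k$ links and $X$
is a matching of cross-links that consists of exactly one link with an end in
$R$ for each region $R$ of $F$ in $V_i$.
\end{definition}

The regions are pairwise disjoint by~\ref{f:1} and~\ref{f:2}. So there are at
most $2k$ of them in $V_i$, and the number of configurations is polynomial.
Every cut in $V_i$ that $F$ does not cover contains a region. Consequently,
\begin{equation}\label{eq:feasible}
\text{$F$ and any cross-links that together meet all its regions in $V_i$
cover all cuts in $V_i$.}
\end{equation}
The following observation takes the place of the stacks.

\begin{lemma}\label{lem:region}
A region $R$ of $F$ that is not a single terminal contains both ends of some
link of $F$.
\end{lemma}

\begin{proof}
Let $t\in R$ be a terminal. By the minimality of $R$, a link of $F$ covers
$\{t\}$. This link does not cover $R$, so its other end is in $R$ too.
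\end{proof}

Our linear program chooses, for each $i$, a probability distribution of a
configuration $(F_i,X_i)$ for $V_i$. Its variables are the probabilities of
the configurations, and it reads
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad&\sum_{i=1}^q\E\big[\,|F_i|+\tfrac12|X_i|\,\big]\\
\text{s.t.}\quad&\PP[\ell\in X_i]=\PP[\ell\in X_j]
\quad\text{for all $i\ne j$ and all links $\ell$ between $V_i$ and $V_j$.}
\end{aligned}
\end{equation}
It has polynomial size. We denote its value by $\LP$.

\begin{lemma}\label{lem:relax}
$\LP\le\OPT$.
\end{lemma}

\begin{proof}
Choose link sets $O_1,\dots,O_q$ such that $O_i$ covers all cuts in $V_i$ and
$|\bigcup_iO_i|=\OPT$, and subject to this minimize $\sum_i|O_i|$. Then no
link can be dropped from any $O_i$. Let $X_i$ be the set of links of $O_i$
that also lie in some other $O_j$, and let $F_i=O_i\setminus X_i$. A link in
$O_i\cap O_j$ covers a cut in $V_i$ and a cut in $V_j$. So it joins $V_i$ and
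$V_j$, and it lies in no third set. Hence
$\sum_i(|F_i|+\frac12|X_i|)=\OPT$, and the constraints of~\eqref{eq:lp} hold.

It remains to check that $(F_i,X_i)$ is a configuration. We have $|F_i|\le k$,
since otherwise replacing $O_i$ by a cover with at most $k$ links would make
the union smaller. By~\eqref{eq:feasible} and the minimality of $O_i$, the set
$X_i$ consists of exactly one link for each region of $F_i$ in $V_i$. In
particular, its ends in $V_i$ are distinct. Its ends in any other $V_j$ are
distinct because the links concerned belong to $X_j$. So $X_i$ is a matching.
\end{proof}

\subsection{Rounding algorithm}

We round an optimal solution of~\eqref{eq:lp} as follows.
\begin{enumerate}[label=(\arabic*),itemsep=0.3em]
\item Independently for each $i$, sample a configuration $(F_i,X_i)$. For
each region $R$ of $F_i$ in $V_i$, let $\ell_R=\{a_R,b_R\}$ be its link in
$X_i$, with $a_R\in R$.
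\item Choose a \emph{representative} of each region $R$. If $a_R$ is a
terminal, choose $a_R$. Otherwise, take the first link of $F_i$ with both
ends in $R$, which exists by Lemma~\ref{lem:region}, and choose one of its
ends by a fair coin. Call the representatives \emph{active}, and let $A$ be
the set of active vertices.
\item Form a digraph $D$ on $V_1\cup\dots\cup V_q$. For each region $R$ for
which $b_R$ is a terminal, $D$ has an arc from the representative of $R$ to
$b_R$. Compute a maximum matching $M$ among the arcs with both ends active.
\item Return $F_1\cup\dots\cup F_q$, together with the links $\ell_R$ of all
regions $R$ whose representative is not the head of an arc in $M$.
\end{enumerate}

If we omit $\ell_R$ because of an arc in $M$, then we keep the link belonging
to the tail of this arc, and that link has an end in $R$. So
by~\eqref{eq:feasible} the output $S$ is a solution, and
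\begin{equation}\label{eq:size}
2|S|\ \le\ \sum_{i=1}^q\big(2|F_i|+|X_i|\big)\ +\ \big(|A|-2|M|\big),
\end{equation}
where we used $|A|=\sum_i|X_i|$. The sum has expectation $2\,\LP$. Our task
is to bound $|A|-2|M|$, the number of unmatched active vertices.

We call the random choices made for $V_i$ in steps (1) and (2) the
\emph{outcome of $V_i$}. These outcomes are independent, and the outcome of
$V_i$ determines the arcs with tail in $V_i$. Only active vertices have an
outgoing arc, and they have at most one. No arc has both ends in the same
$V_i$. Since $X_i$ is a matching, at most one arc from $V_i$ enters any given
vertex. For $v\in V_j$, define
\begin{align*}
p_v&=\PP[v\text{ is active}], &
\eta_{v,i}&=\PP[\text{an arc from $V_i$ enters }v],\\
d_v&=\PP[v\text{ is an end of a link in }F_j], &
\lambda_v&=\textstyle\sum_i\eta_{v,i}.
\end{align*}

\begin{lemma}\label{lem:marginals}
For every $v\in V_j$ and every $i$,
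\begin{enumerate}
\item\label{m:sym} $\lambda_v\le p_v$, and
$\PP[v\text{ has an outgoing arc with head outside }V_i]\le p_v-\eta_{v,i}$;
\item\label{m:pay} $p_v\,e^{1-\lambda_v}\le p_v+d_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ is not a terminal, no arc enters $v$, so $\lambda_v=0$
and~\ref{m:sym} is clear. Such a vertex can become active only through a coin
flip, so $p_v\le d_v/2$. Now~\ref{m:pay} follows from $e\le3$.

Let $v$ be a terminal. By the constraints of~\eqref{eq:lp}, $\eta_{v,i}$ is
also the probability that $X_j$ contains a link from $v$ to $V_i$. In this
event $v$ is active, and its outgoing arc, if any, ends in $V_i$. These
events are disjoint for different $i$, which proves~\ref{m:sym}.

With the remaining probability $\mu=1-\lambda_v$, no link of $X_j$ ends at
$v$. Then $\{v\}$ is not a region, so $F_j$ covers it, and $v$ can become
active only through a coin flip. Hence $d_v\ge\mu$ and $p_v\le1-\mu/2$.
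Comparing power series gives $(2-\mu)e^\mu\le2+\mu$, and thus
\[
p_v(e^\mu-1)\ \le\ \left(1-\tfrac\mu2\right)(e^\mu-1)\ \le\ \mu\ \le\ d_v.
\qedhere
\]
\end{proof}

\subsection{Bounding the matching for a fixed outcome}

Let $D_i$ be the digraph obtained from $D$ by deleting all arcs with tail in
$V_i$. It does not depend on the outcome of $V_i$.

\begin{definition}[critical pair]
A pair $(v,i)$ is \emph{critical} if $D_i$ contains a directed path
$v=v_0,v_1,\dots,v_s$ with $s\in\{2,4,\dots,16\}$ and $v_s\in V_i$, such
that, in $D_i$, the vertex $v_0$ has in-degree $0$ and each of
$v_1,\dots,v_s$ has in-degree $1$. A critical pair is \emph{hit} if $D$ has
an arc from $V_i$ to $v$, and \emph{missed} otherwise.
\end{definition}

The path is unique, as out-degrees are at most one and the vertices of $V_i$
have no outgoing arcs in $D_i$. Let $h$ and $\bar h$ be the numbers of hit and
missed critical pairs. Let $n_0$ be the number of active vertices of
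in-degree $0$ in $D$, and let $n_1$ be the number of vertices, active or not,
of in-degree $1$ in $D$. Set
\[
\Phi\ =\ n_0+\frac{n_1+5h-\bar h}{18}.
\]

\begin{lemma}\label{lem:fixed}
For every outcome, $|A|-2|M|\le\Phi$.
\end{lemma}

\begin{proof}
The directed cycles of $D$ are vertex-disjoint, because out-degrees are at
most one. Call such a cycle \emph{bare} if all its vertices have in-degree
$1$ in $D$, and let $z$ be the number of bare cycles of odd length.

For each active vertex of positive in-degree, select one entering arc, if
possible one that lies on no cycle. The $|A|-n_0$ selected arcs have both
ends active. They form vertex-disjoint paths and cycles, and each of these
cycles is bare. Taking every second arc shows that $2|M|\ge|A|-n_0-z$. It
remains to prove
\begin{equation}\label{eq:cycles}
18z\ \le\ (n_1-\bar h)+5h .
\end{equation}

Consider a missed pair $(v,i)$. The last vertex $v_s$ of its path has
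in-degree $1$ in $D$. It determines the pair: $i$ is given by $v_s\in V_i$,
and $v$ is found by walking backward in $D_i$ as far as possible. Moreover,
$v_s$ is not on a bare cycle, since it is reachable from $v$, which has
in-degree $0$ in $D$, and no arc enters a bare cycle from outside. Therefore
$n_1-\bar h$ is at least the total length of the bare cycles.

A bare odd cycle of length at least $19$ thus contributes at least $18$ to
the right-hand side of~\eqref{eq:cycles}. Consider one of length at most
$17$. It meets at least three of the sets $V_i$, because an odd cycle is not
$2$-colorable. For each such $i$, the vertices in $V_i$ divide the cycle into
segments (possibly just one), and some segment has odd length. This length is
at least $3$, since no arc has both ends in $V_i$. Deleting the first arc of
the segment leaves a path that shows $(v,i)$ to be a hit critical pair, where
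$v$ is the head of the deleted arc. So the cycle accounts for three hit pairs
whose vertices lie on it, and it contributes at least $3+5\cdot3=18$.
\end{proof}

\subsection{Bounding the expected number of unmatched vertices}

We write $a^+=\max\{a,0\}$.

\begin{lemma}\label{lem:calculus}
For $0\le\eta\le u\le1$, we have
$\displaystyle 1-\eta+\frac{u+(1-u)(6\eta-1)^+}{18}\le e^{u/18-\eta}$.
\end{lemma}

\begin{proof}
With $y=\eta-u/18$, the claim reads
$\frac1{18}(1-u)(6\eta-1)^+\le e^{-y}-1+y$. This is clear for
$\eta\le\frac16$. For $\eta>\frac16$ we have $\eta(1-\frac u3)\le y\le u$,
and so
\[
e^{-y}-1+y\ \ge\ \frac{y^2}{2}\Big(1-\frac y3\Big)
\ \ge\ \frac{\eta^2}{2}\Big(1-\frac u3\Big)^3
\ \ge\ \frac{\eta^2}{2}(1-u)\ \ge\ \frac{(6\eta-1)(1-u)}{18}.
\]
The last two steps are Bernoulli's inequality and $(3\eta-1)^2\ge0$.
\end{proof}

\begin{lemma}\label{lem:expect}
$\E[\Phi]\le\sum_v p_v\,e^{1/18-\lambda_v}$.
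\end{lemma}

\begin{proof}
Fix a vertex $v$. We bound the expected contribution to $\Phi$ of $v$ and of
the pairs $(v,i)$. If $p_v=0$, then $\lambda_v=0$ and the contribution is
zero, so assume $p_v>0$. Drop the index $v$, and let
$\pi_i=\prod_{j\ne i}(1-\eta_j)$ be the probability that $v$ has in-degree
$0$ in $D_i$.

By independence, $v$ is counted in $n_0$ with probability
$p\prod_i(1-\eta_i)$, and in $n_1$ with probability $\sum_i\eta_i\pi_i$. If
$(v,i)$ is critical, then $v$ has an outgoing arc with head outside $V_i$,
and $v$ has in-degree $0$ in $D_i$. These two events are independent, so by
Lemma~\ref{lem:marginals}\,\ref{m:sym} the pair is critical with probability
at most $(p-\eta_i)\pi_i$. Being critical does not depend on the outcome of
$V_i$. Conditioned on being critical, the pair therefore contributes
$5\eta_i-(1-\eta_i)=6\eta_i-1$ to $5h-\bar h$ in expectation.

Let $u_i=\eta_i/p$. Then $\eta_i\le u_i$, and $\sum_iu_i=\lambda/p\le1$ by
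Lemma~\ref{lem:marginals}\,\ref{m:sym}. With
$\varphi_i=\frac1{18}\big(u_i+(1-u_i)(6\eta_i-1)^+\big)\ge0$, the expected
contribution of $v$ is at most
\[
p\Big(\prod_i(1-\eta_i)+\sum_i\pi_i\varphi_i\Big)
\ \le\ p\prod_i(1-\eta_i+\varphi_i)
\ \le\ p\prod_ie^{u_i/18-\eta_i}\ \le\ p\,e^{1/18-\lambda}.
\]
The first inequality follows by expanding the product, and the second is
Lemma~\ref{lem:calculus}.
\end{proof}

\subsection{Derandomizing and proof of Theorem~\ref{thm:rounding}}

Let $\Psi=\sum_i(2|F_i|+|X_i|)+\Phi$. By~\eqref{eq:size} and
Lemma~\ref{lem:fixed}, we have $2|S|\le\Psi$ for every outcome.
Lemma~\ref{lem:expect} and Lemma~\ref{lem:marginals}\,\ref{m:pay} give
\[
\E[\Phi]\ \le\ e^{-17/18}\sum_v(p_v+d_v)
\ \le\ e^{-17/18}\sum_i\E\big[\,|X_i|+2|F_i|\,\big]
\ =\ e^{-17/18}\cdot2\,\LP .
\]
Together with Lemma~\ref{lem:relax}, this shows that
$\E[\Psi]\le2\,(1+e^{-17/18})\,\OPT$.

It remains to find an outcome with $\Psi\le\E[\Psi]$. Each $V_i$ has
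polynomially many outcomes, consisting of a configuration and at most $2k$
coin flips. Each of $n_0$, $n_1$, $h$, and $\bar h$ is a sum of polynomially
many indicator variables: one for each vertex in the case of $n_0$, one for
each possible arc in the case of $n_1$, and one for each possible path of at
most $16$ arcs in the case of $h$ and $\bar h$. Each of the corresponding
events is an intersection of $q$ events, the $i$-th of which depends only on
the outcome of $V_i$. Hence the conditional expectation of $\Psi$, given the
outcomes of $V_1,\dots,V_i$, can be computed in polynomial time. We fix the
outcomes one at a time without increasing it. The resulting solution has at
most $(1+e^{-17/18})\,\OPT$ links. This proves Theorem~\ref{thm:rounding},
and with it Theorem~\ref{thm:main}.\qed

\end{document}
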